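# Every finite-energy wave in a hyperelastic rod with γ > 1 breaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every γ > 1, every nonzero strong solution of the hyperelastic rod equation on the line breaks in finite time. This was known only for γ = 3. Nonzero global strong solutions therefore exist if and only if γ ≤ 1, so the Camassa–Holm equation is exactly the threshold. The theorem holds for weak solutions with slope in space-time $L^3$, and this exponent is sharp. It comes with a lifespan bound whose dependence on the width of the data is of optimal order. On a ring, we show that the mean energy density of a global solution is bounded by a multiple of its squared mean, uniformly in the period. The proofs rest on a new monotonicity formula valid for all γ ≥ 1.

## 1. Introduction

Dai's equation for waves in a compressible hyperelastic rod [10] is

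$$u_t-u_{txx}+3uu_x=\gamma(2u_xu_{xx}+uu_{xxx}).$$

For γ = 1 it is the Camassa–Holm equation. We work on $X=\mathbb R$ or $X=\mathbb T_L=\mathbb R/L\mathbb Z$. With $K=(1-\partial_x^2)^{-1}$, the equation reads

$$u_t+J_x=0,\qquad J=\frac\gamma2u^2+P,\qquad P=K\Big(\frac{3-\gamma}2u^2+\frac\gamma2u_x^2\Big).\tag{1}$$

For $u_0\in H^s(X)$, $s>3/2$, there is a unique maximal *strong solution* $u\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. It conserves the energy $E=\int(u^2+u_x^2)\,dx$. If $T^*<\infty$, the wave *breaks*: $u$ stays bounded while $\liminf_{t\uparrow T^*}\inf_x\gamma u_x=-\infty$. See [9, 2]. The basic problem is to decide which data break.

### Previous results

On the line, apart from the case γ = 0 in which nothing breaks, the answer was known for two values of γ.

* For γ = 1, breaking occurs exactly when $u_0-u_0''$ is positive at some point to the left of a point where it is negative. This is McKean's theorem [16]. Luo, Ye and Yin [15] recently removed its integrability hypothesis, for $s>5/2$.
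* For γ = 3, the $u^2$ term in $P$ vanishes, and Constantin and Strauss [9] showed that every nonzero solution breaks.

For γ < 1 there are smooth solitary waves [9, 11]. For γ > 1, γ ≠ 3, only sufficient conditions for breaking were available. The main one is Brandolese's [1]: for $1\le\gamma\le4$, breaking occurs if $u_0'(x_0)<-\beta_\gamma|u_0(x_0)|$ at some point, where

$$\beta_\gamma^2=-\frac12+\frac3\gamma-\frac{\sqrt{12-3\gamma}}{2\sqrt\gamma}.$$

He suggested that such a criterion might also hold for γ > 4. Brandolese and Cortez [2] deduced breaking for nonzero data that are $o(\exp(-\beta_\gamma|x|))$, again for $1\le\gamma\le4$. Other slope conditions appear in [3, 4, 18, 19]. Since $\beta_\gamma>0$ for γ ≠ 3, Brandolese's criterion misses positive, slowly varying data such as $(1+x^2/\lambda^2)^{-1}$ with λ large. For γ = 1 these data are global.

On the circle of length one, Brandolese and Cortez [2] proved that a global solution which vanishes at one point is zero, provided $\gamma\le-1.036\ldots$ or $\gamma\ge0.269\ldots$. In particular, nonzero data of mean zero break in that range; for γ = 1 this goes back to [7]. They remarked that the exclusion of small nonzero γ might be purely technical. Their constants depend on the period, and the period-independent criterion of [1] requires $1\le\gamma\le4$.

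### New results

Call $u$ an *$L^p$-solution* on $[0,T]$ if it solves (1) in distributions and

$$u\in L^\infty(0,T;H^1(X)),\qquad u_x\in L^p((0,T)\times X).$$

Call it *global* if this holds for every $T$. By (1), $u_t\in L^\infty(0,T;L^2)$. We use the representative in $C([0,T];L^2)$, so $u(t)\in H^1$ for every $t$, and we put $u_0=u(0)$. A strong solution is an $L^3$-solution on $[0,T]$ for every $T<T^*$.

**Theorem 1.** *Let γ > 1. Let $u$ be an $L^3$-solution on $[0,T]\times\mathbb R$ with $u_0\ne0$. Suppose that an interval of length ℓ carries at least half of the energy of $u_0$. Then*

$$T\le C_\gamma\,\frac{(1+\ell)^{3/2}}{\|u_0\|_{H^1}},\tag{2}$$

*where $C_\gamma$ depends only on γ. In particular, the strong solution with any nonzero datum $u_0\in H^s(\mathbb R)$, $s>3/2$, breaks in finite time.*

No assumption is made on the sign, slope, size or rate of decay of the datum. In particular, Brandolese's criterion holds for every γ > 1 with coefficient zero. All five materials with positive γ tabulated in [2, Appendix] satisfy γ > 1.

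For γ < 1 the smooth solitary waves are global strong solutions. For γ = 1, so are the solutions with $u_0=Ky_0$ and $0\le y_0\in C_c^\infty(\mathbb R)$ [6]. Hence:

**Corollary 2.** *The rod equation on $\mathbb R$ has a nonzero global strong solution if and only if γ ≤ 1.*

On a ring, constants and smooth periodic travelling waves are global. The next theorem says that a global solution needs a mean comparable to its root-mean-square size.

**Theorem 3.** *Let $u$ be a global $L^3$-solution on $\mathbb T_L$, for any $L>0$, and let $\mu=L^{-1}\int u_0\,dx$. If γ > 1, then*

$$\frac1L\int_{\mathbb T_L}(u_0^2+u_0'^2)\,dx\le\frac{36}{\min(\gamma-1,2)}\,\mu^2.\tag{3}$$

*If γ ≥ 1 and μ = 0, then $u\equiv0$.*

These results are sharp in the following senses.

**Proposition 4.**

(a) *For every γ > 1 there is a nonzero travelling wave on $\mathbb R$ that is a global $L^p$-solution for all $2\le p<3$.*

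(b) *For every γ > 1, the exponent 3/2 in (2) cannot be lowered.*

(c) *Among constants independent of $L$, the constant in (3) is optimal up to an absolute factor.*

(d) *For every γ < 1 there is a nonzero smooth global solution of mean zero on some $\mathbb T_L$.*

(e) *For $-\pi^{-2}<\gamma\le0.07$ there is a nonzero smooth global solution on $\mathbb T_1$ that has a zero at every time.*

Part (e) shows that a neighbourhood of γ = 0 must be excluded from the theorem of Brandolese and Cortez. The travelling waves used in Proposition 4 belong to known families [11, 14]; we verify the properties that we need.

### Method

The local criteria above follow the slope along one characteristic. We use instead the functional

$$\mathcal M=\int\Big(U\,(u^2+u_x^2)-\frac12u_x^3\Big)dx,$$

where $U$ is essentially a primitive of $u$. The first term pairs two conservation laws, as in interaction estimates for scalar conservation laws [13] and in Tao's monotonicity formula for defocusing KdV equations [17]. The quantity $\int u_x^3$ is classical in the study of wave breaking [8]. The new observation is that this combination is monotone for all γ ≥ 1, with a coercive derivative for γ > 1.

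## 2. Balance laws and slope bounds

In Sections 2–5 we assume γ ≥ 1. We write

$$w=u_x,\qquad f=u^2,\qquad h=w^2,\qquad e=f+h,\qquad V=\frac{3-\gamma}2f-P.$$

The operator $K$ is convolution over $\mathbb R$ with $\frac12\exp(-|x|)$. It preserves positivity and integrals. On $L^2(X)$ it is self-adjoint, with $0\le K\le1$. For an $L^3$-solution, $P$, $J$ and $V$ belong to $L^\infty(0,T;L^1\cap L^\infty)$. Differentiating (1) gives

$$w_t+\gamma(uw)_x=\frac\gamma2w^2+V.\tag{4}$$

The first lemma is a renormalization statement in the manner of DiPerna and Lions [12]. For smooth solutions it is the chain rule.

**Lemma 5.** *Let $u$ be an $L^3$-solution on $[0,T]$ and let $0\le t_1<t_2\le T$. Let $G(t,r)$ be $C^1$ on $[t_1,t_2]\times\mathbb R$, with $|G|+|G_t|\le Cr^2$ and $|G_r|\le C|r|$. Then, for every bounded Lipschitz function $\varphi(t,x)$,*

$$\Big[\int\varphi G\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big\{(\varphi_t+\gamma u\varphi_x)G+\varphi\Big(G_t+\gamma wG+\big(V-\tfrac\gamma2w^2\big)G_r\Big)\Big\}dx\,dt,\tag{5}$$

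*where $G$ and its partial derivatives are evaluated at $(t,w)$.*

*Proof.* Let $\rho_\eta$ be a standard mollifier in $x$, and put $w^\eta=\rho_\eta*w$. By (4),

$$w^\eta_t+\gamma(uw^\eta)_x=\rho_\eta*\big(\tfrac\gamma2w^2+V\big)+\gamma c_\eta,$$

where

$$c_\eta=ww^\eta+\int y\rho_\eta'(y)\Big(\int_0^1w(x-\tau y)\,d\tau\Big)w(x-y)\,dy.$$

We have $\int y\rho_\eta'=-1$, and $\int|y\rho_\eta'|$ is independent of η. Continuity of translations in $L^3_{t,x}$ therefore gives $c_\eta\to w^2-w^2=0$ in $L^{3/2}_{t,x}$.

Multiply the mollified equation by $\varphi G_r(t,w^\eta)$, integrate by parts, and let η → 0. Since $w^\eta\to w$ in $L^2_{t,x}\cap L^3_{t,x}$, the growth conditions give convergence of $G_r(t,w^\eta)$ in $L^3$, of $G(t,w^\eta)$ in $L^1\cap L^{3/2}$, and of $G_t(t,w^\eta)$ in $L^1$. The boundary terms converge because $w(t_i)\in L^2$. This yields (5). ∎

Take $G=r^2$ and add the identity $(u^2)_t=-2uJ_x$. Since

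$$2Vw-2uJ_x=-\partial_x\big((\gamma-1)u^3+2uP\big),$$

we obtain the local energy law

$$\Big[\int\varphi e\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int(\varphi_te+\varphi_xj)\,dx\,dt,\qquad j=(\gamma-1)u^3+\gamma uh+2uP.\tag{6}$$

In particular $E=\int e\,dx$ is constant on $[0,T]$.

The upper bound in the next lemma is of the Oleinik type familiar for dissipative solutions [5]. For $L^3$-solutions it can also be applied backward in time.

**Lemma 6.** *Let $u$ be an $L^3$-solution on $[0,T]$, and let $k>0$ satisfy $2|V|\le\gamma k^2$. For every $0<t<T$ and almost every $x$,*

$$-k-\frac2{\gamma(T-t)}\le w(t,x)\le k+\frac2{\gamma t}.$$

*Proof.* Put $b(t)=k+2/(\gamma t)$ and $z=(w-b)_+$. Apply (5) on compact subintervals of $(0,T]$, with φ = 1 and $G=(r-b(t))_+^2$. The integrand on the right is

$$z\,(-2b'+2V-\gamma bw)\le z\Big(\frac4{\gamma t^2}+\gamma k^2-\gamma b^2\Big)\le0.$$

So $\int z^2dx$ is nonincreasing. Also $z^2\le|w|^3/b\le\frac{\gamma t}2|w|^3$. Since $\|w(t)\|_3^3$ is integrable, there are $t_n\downarrow0$ with $t_n\|w(t_n)\|_3^3\to0$. Hence $z=0$, which is the upper bound. For the lower bound, apply the upper bound to the solution $-u(T-t,x)$. ∎

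Thus $w$ is bounded on compact subintervals of $(0,T)$. There we may use (5) with a function $G$ that equals $r^3$ on the range of $w$. This gives

$$\frac d{dt}\int w^3\,dx=\int\Big(-\frac\gamma2h^2+3Vh\Big)dx.\tag{7}$$

## 3. The monotonicity formula

Let $u$ be an $L^3$-solution. Suppose that $U$ is bounded and Lipschitz on $[0,T]\times X$, and that

$$U_t=-J+a(t),\qquad U_x=u-v(x)$$

for bounded functions $a$ and $v$. Put $\mathcal M(t)=\int(Ue-\frac12w^3)\,dx$. By (6) and (7), $\mathcal M$ is locally absolutely continuous on $(0,T)$, and

$$\mathcal M'=D(u)+aE-\int vj\,dx,\qquad D(u)=\int\Big(uj-Je+\frac\gamma4h^2-\frac32Vh\Big)dx.\tag{8}$$

The next proposition is the key to the paper.

**Proposition 7.** *For $u\in H^1(X)$ with $u_x\in L^4$,*

$$4D(u)=\mathcal A(u)+(\gamma-1)\mathcal B(u),$$

*where*

$$\mathcal A=\int_X(u^2-u_x^2)^2\,dx+\int_X\int_0^\infty\exp(-y)\,(u-u_x)^2(x)\,(u+u_x)^2(x+y)\,dy\,dx,$$

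$$\mathcal B=\int_X\big(2f(1-K)f+5fh+h^2+fKh+hKh\big)\,dx.$$

*Both $\mathcal A$ and $\mathcal B$ are nonnegative. Moreover, for γ ≥ 1,*

$$D(u)\ge\delta\int_Xe^2\,dx,\qquad\delta=\tfrac14\min(\gamma-1,2).\tag{9}$$

*Proof.* The definitions give

$$uj-Je=\Big(\frac\gamma2-1\Big)f^2+\frac\gamma2fh+P(f-h),\qquad-\frac32Vh=-\frac{3(3-\gamma)}4fh+\frac32Ph.$$

With $g=2f+h$, it follows that

$$4D=\int\Big((2\gamma-4)f^2+(5\gamma-9)fh+\gamma h^2+gK\big((3-\gamma)f+\gamma h\big)\Big)dx.\tag{10}$$

This is affine in γ. The coefficient of γ is

$$\int\big(2f^2+5fh+h^2+(2f+h)K(h-f)\big)dx=\mathcal B.$$

It is nonnegative because $f,h\ge0$, $K$ preserves positivity, and $K\le1$ on $L^2$.

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm. The value of (10) at γ = 1 is

$$\langle g,Kg\rangle-2\|f\|^2-4\langle f,h\rangle+\|h\|^2.\tag{11}$$

Let $K_+=(1-\partial_x)^{-1}$, so that $K_+\psi(x)=\int_0^\infty\exp(-y)\psi(x+y)\,dy$. Then $K=\frac12(K_++K_+^*)$. Since $f_x=2uw$,

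$$(u+w)^2=g-(1-\partial_x)f,\qquad(u-w)^2=g-(1+\partial_x)f.$$

The double integral in $\mathcal A$ is therefore

$$\begin{aligned}
\big\langle(u-w)^2,K_+(u+w)^2\big\rangle&=\big\langle g-(1+\partial_x)f,\;K_+g-f\big\rangle\\
&=\langle g,Kg\rangle-2\langle f,g\rangle+\|f\|^2\\
&=\langle g,Kg\rangle-3\|f\|^2-2\langle f,h\rangle.
\end{aligned}$$

Adding $\|f-h\|^2$ gives (11). This proves the identity.

Finally, (10) at γ = 3 reads

$$\mathcal A+2\mathcal B=\int(2f^2+6fh+3h^2+3gKh)\,dx\ge2\int e^2\,dx.$$

Since $2\delta\le1$ and $4\delta\le\gamma-1$, we have $\mathcal A+(\gamma-1)\mathcal B\ge2\delta(\mathcal A+2\mathcal B)$. This gives (9). ∎

Both terms of $\mathcal A$ vanish on the Camassa–Holm peakon $\exp(-|x|)$. So coercivity is lost exactly at γ = 1.

## 4. Proof of Theorem 1

Equation (1) is invariant under $u\mapsto\lambda u(\lambda t,x)$, so we may assume $E=1$. We may also assume $T>2$. For $1\le t\le T-1$ set

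$$N(t)=\int e(t,x)^2\,dx,\qquad I(t)=\int_1^tN(s)\,ds,\qquad R(t)=3\gamma\sqrt{(t-1)I(t)}.$$

The function $R$ is continuous and $R(1)=0$. It will bound the distance over which energy is transported.

**Step 1. Elementary bounds.** We have $\|u\|_\infty^2\le\frac12$, $\|Ke\|_\infty\le\frac12$ and $|3-\gamma|\le2\gamma$. Hence

$$|P|\le\gamma Ke,\qquad|J|\le\gamma,\qquad|V|\le\gamma,\qquad|j|\le\gamma|u|(e+2Ke).$$

The last bound gives

$$\|j(t)\|_1\le3\gamma\quad(0\le t\le T),\qquad\|j(t)\|_1\le3\gamma\sqrt{N(t)}\quad(1\le t\le T-1).$$

By Cauchy–Schwarz in time,

$$\int_1^t\|j\|_1\,ds\le R(t),\qquad\int_0^t\|j\|_1\,ds\le3\gamma+R(t).\tag{12}$$

Lemma 6 with $k=2$ gives $|w|\le4$ for $1\le t\le T-1$. So $|\int w^3dx|\le4$ at those times.

**Step 2. The functional is bounded above.** Define

$$U(t,x)=-\int_0^tJ(s,x)\,ds.$$

Then $U_t=-J$ and $U_x=u-u_0$. Thus (8) holds with $a=0$ and $v=u_0$.

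The flux $J$ need not be nonnegative, but a fixed average of it is. Let $\nu=\sqrt{3/\gamma}$ and $\kappa(x)=\frac\nu2\exp(-\nu|x|)$. Then $\hat\kappa(\xi)=3/(3+\gamma\xi^2)$, while

$$2\hat J=\frac{3+\gamma\xi^2}{1+\xi^2}\,\hat f+\frac\gamma{1+\xi^2}\,\hat h.$$

Consequently $2\kappa*J=3Kf+\gamma\,\kappa*Kh\ge0$, and so $\kappa*U\le0$.

Let $\sigma(x)=\frac12\operatorname{sgn}(x)\exp(-\nu|x|)$. Its distributional derivative is the Dirac mass minus κ, and $\|\sigma\|_2=1/(2\sqrt\nu)$. Therefore

$$U\le U-\kappa*U=\sigma*(u-u_0)\le2\|\sigma\|_2=(\gamma/3)^{1/4}\le\gamma.$$

Also $U(1,x)\ge-\gamma$. With Step 1, this gives $\mathcal M(t)-\mathcal M(1)\le2\gamma+4\le6\gamma$. Integrating (8) and using (9), we get

$$\delta I(t)\le6\gamma+\int u_0Z\,dx,\qquad Z(x)=\int_1^tj(s,x)\,ds.\tag{13}$$

**Step 3. The term involving the datum.** By (12), $\|Z\|_1\le R(t)$. By (6), $Z_x=e(1,\cdot)-e(t,\cdot)$, so

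$$Z(x)=\int_{-\infty}^xe(1,y)\,dy-\int_{-\infty}^xe(t,y)\,dy.$$

Both integrals lie in $[0,1]$, so $|Z|\le1$.

Let $u_0^*$ be the decreasing rearrangement of $|u_0|$ on $(0,\infty)$, and put $\Phi(r)=\int_0^ru_0^*$. The two bounds on $Z$ and the Hardy–Littlewood rearrangement inequality give $\int u_0Z\le\Phi(R(t))$. Hence

$$\delta I(t)\le6\gamma+\Phi(R(t)).\tag{14}$$

Since $\|u_0^*\|_2\le1$, the Cauchy–Schwarz and Hardy inequalities give

$$\Phi(r)\le\sqrt r,\qquad\int_0^\infty\frac{\Phi(r)^2}{r^2}\,dr\le4.\tag{15}$$

**Step 4. A lower bound for $I$.** Fix $t\in[1,T-1]$. Let χ equal 1 on the given interval of length ℓ, and let it decrease linearly to 0 over a distance $4(3\gamma+R(t))$ on each side. By (6) and (12),

$$\int\chi\,e(s,x)\,dx\ge\frac12-\frac14=\frac14\qquad(0\le s\le t).$$

The support of χ has length $d+8R(t)$, where $d=\ell+24\gamma$. By Cauchy–Schwarz, $16(d+8R(t))N(s)\ge1$ for $1\le s\le t$. Integrating in $s$ gives

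$$t-1\le16\,(d+8R(t))\,I(t).\tag{16}$$

**Step 5. Conclusion.** Put

$$\theta=\frac\delta{72\gamma},\qquad r_0=\max\big(d,(6\gamma/\theta)^2\big),\qquad r_1=r_0\exp(4/\theta^2).$$

Consider a time at which $R=R(t)\ge r_0$. By (16),

$$R^2=9\gamma^2(t-1)I\le9\gamma^2\cdot144\,R\,I^2,$$

so $\sqrt R\le36\gamma I$. Then (14) gives

$$2\theta\sqrt R\le\delta I\le6\gamma+\Phi(R)\le\theta\sqrt R+\Phi(R).$$

If $R(T-1)>r_0$, then by continuity $R(t)$ takes every value $r\in[r_0,R(T-1)]$. So $\Phi(r)\ge\theta\sqrt r$ on that whole interval, and (15) yields

$$\theta^2\log\frac{R(T-1)}{r_0}\le4.$$

In all cases, therefore, $R(T-1)\le r_1$. Now (14), (15) and (16) at $t=T-1$ give

$$T\le2+\frac{144\,r_1\,(6\gamma+\sqrt{r_1})}\delta.$$

Since $r_1$ is at most $1+\ell$ times a constant depending only on γ, this proves (2). For a strong solution, apply (2) to every $T<T^*$. ∎

## 5. Proof of Theorem 3

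The mean μ is conserved. Let $U(t,\cdot)$ be the periodic primitive of $u-\mu$ with mean zero. Then $U_t=-J+\bar J$, where

$$\bar J=\frac1L\int J\,dx=\frac1{2L}\int(3f+\gamma h)\,dx\ge\frac{E+(\gamma-1)\|w\|_2^2}{2L}.\tag{17}$$

By (8),

$$\mathcal M'=D+\bar JE-\mu\int j\,dx.\tag{18}$$

The functions $U$ and $V$ are bounded in terms of $E$, $L$ and γ. By Lemma 6 with $T\to\infty$, $w$ is bounded for $t\ge1$. So $\mathcal M$ is bounded on $[1,\infty)$.

If γ ≥ 1 and μ = 0, then $\mathcal M'\ge E^2/(2L)$, which forces $E=0$.

Now let γ > 1. Write $\int j\,dx=j_1+(\gamma-1)j_2$, where

$$j_1=\int u\,\big(h+K(2f+h)\big)\,dx,\qquad j_2=\int u\,\big((1-K)f+h+Kh\big)\,dx.$$

With $N=\int e^2dx$, we have $|j_1|\le3\sqrt{EN}$. For $j_2$, note that $\langle u,(1-K)u\rangle=\langle w,Kw\rangle\le\|w\|_2^2$ and $\int Kh=\|w\|_2^2$. Applying Cauchy–Schwarz to each term and then to the sum gives

$$|j_2|\le\|w\|_2\Big(\langle f,(1-K)f\rangle^{1/2}+\langle f,h\rangle^{1/2}+\langle f,Kh\rangle^{1/2}\Big)\le\|w\|_2\sqrt{2\mathcal B},$$

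since $\frac12+\frac15+1\le2$. Therefore

$$\Big|\mu\int j\,dx\Big|\le\frac\delta2N+\frac{9\mu^2E}{2\delta}+(\gamma-1)\Big(\frac{\mathcal B}8+4\mu^2\|w\|_2^2\Big).$$

Proposition 7 gives both $D\ge\delta N$ and $D\ge\frac{\gamma-1}4\mathcal B$, so $D\ge\frac\delta2N+\frac{\gamma-1}8\mathcal B$. Inserting these bounds and (17) into (18), we find

$$\mathcal M'\ge\frac E2\Big(\frac EL-\frac{9\mu^2}\delta\Big)+\frac{\gamma-1}2\|w\|_2^2\Big(\frac EL-8\mu^2\Big).$$

If (3) fails, then $E/L>9\mu^2/\delta\ge18\mu^2$. So $\mathcal M'$ is bounded below by a positive constant, which contradicts the boundedness of $\mathcal M$. ∎

## 6. Proof of Proposition 4

Applying $1-\partial_x^2$ to $J-c\phi$ shows that $\phi(x-ct)$ solves (1) when

$$\big((c-\gamma\phi)\phi'\big)'+\frac\gamma2\phi'^2+\frac32\phi^2-c\phi=\text{constant}\tag{19}$$

in distributions. Where φ is smooth and $\phi'\ne0$, (19) follows by differentiating

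$$(c-\gamma\phi)\phi'^2=Q(\phi),\tag{20}$$

for any cubic of the form $Q(s)=-s^3+cs^2+q_1s+q_0$.

**(a)** Take $c=1$ and $Q(s)=s^2(1-s)$. Define $\phi:\mathbb R\to(0,1/\gamma]$ by

$$|x|=\int_{\phi(x)}^{1/\gamma}\frac1s\sqrt{\frac{1-\gamma s}{1-s}}\,ds.$$

It solves (20) for $x\ne0$, and φ and φ′ decay exponentially. Near zero, $1/\gamma-\phi\asymp|x|^{2/3}$ and $|\phi'|\asymp|x|^{-1/3}$. Thus $\phi\in H^1$ and $\phi'\in L^p$ for $2\le p<3$. The function $(1-\gamma\phi)\phi'$ tends to zero at the origin, so its derivative has no Dirac mass. Hence (19) holds on all of $\mathbb R$.

**(b)** Fix $0\ne\psi\in C_c^\infty(0,1)$ and take $u_0(x)=\psi(x/\ell)$ with $\ell\ge1$. Then $\|u_0\|_{H^1}\asymp\ell^{1/2}$. Put $Y=\int(u_{xx}^2+u_{xxx}^2)\,dx$, so that $Y(0)\le C\ell^{-3}$. Multiplying the equation by $\partial_x^4u$ and integrating gives

$$Y'=-\int u_x\,(15u_{xx}^2+5\gamma u_{xxx}^2)\,dx.$$

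By the Gagliardo–Nirenberg inequality and conservation of energy,

$$\|u_x\|_\infty\le C\|u\|_2^{1/4}\|u_{xx}\|_2^{3/4}\le C\ell^{1/8}Y^{3/8}.$$

So $Y'\le C\ell^{1/8}Y^{11/8}$. It follows that $Y$ and $\|u_x\|_\infty$ stay bounded for $t\le c_0\ell$, with $c_0>0$ independent of ℓ. Hence $T^*\|u_0\|_{H^1}\gtrsim\ell^{3/2}$.

**A family of periodic waves.** Let $z<m<1$, $c=1+m+z$ and $Q(s)=(1-s)(s-m)(s-z)$. Assume $c-\gamma s>0$ on $[m,1]$. Then $Q(s)/(c-\gamma s)$ is positive on $(m,1)$ and has simple zeros at the endpoints. So (20) has a smooth periodic solution φ with range $[m,1]$. Its period $L$ and the quantity $S=\int_0^L(\phi-m)\,dx$ are

$$L=2\int_m^1\sqrt{\frac{c-\gamma s}{(1-s)(s-m)(s-z)}}\,ds,\qquad S=2\int_m^1\sqrt{\frac{(c-\gamma s)(s-m)}{(1-s)(s-z)}}\,ds.$$

Both are continuous in $z$. In each case below, $L\to\infty$ as $z\uparrow m$. For $|m|,|z|\le\frac14$ and bounded γ, the formulas give

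$$S\le C,\qquad L\le C\log\frac1{m-z}.\tag{21}$$

**(c)** Constant solutions have $E/L=\mu^2$. This proves the claim when γ − 1 is bounded away from zero.

Let $\gamma=1+\eta$ with η small. Take $m=\eta$ and $z\in[\eta/2,\eta)$, so that $c=\gamma+z>\gamma$. At $z=\eta/2$, (21) gives $L<1/\eta$. We can therefore choose $z$ with $L=1/\eta$. For this wave, $0<\mu=\eta+S/L\le C\eta$, while

$$E\ge\int_0^L|(\phi^2)'|\,dx=2(1-\eta^2)\ge1.$$

Thus $E/(L\mu^2)\gtrsim1/(\gamma-1)$.

**(d)** Fix γ < 1. Take $m=-\eta$ and $z\in[-2\eta,-\eta)$. For small η, $c-\gamma s>0$ on $[m,1]$, and $\int_0^L\phi\,dx=S-\eta L$. At $z=-2\eta$, as η → 0,

$$\eta L\to0,\qquad S\to2\int_0^1\sqrt{\frac{1-\gamma s}{1-s}}\,ds>0.$$

Fix η so small that $S-\eta L>0$ at $z=-2\eta$. As $z\uparrow-\eta$, $S-\eta L\to-\infty$. Some intermediate value of $z$ gives a wave of mean zero.

**(e)** Let γ < 1. Take $m=0$, so that φ has a zero. The admissible range is $z\in(z_*,0)$, where $z_*=\max(\gamma,0)-1$. By dominated convergence, as $z\downarrow z_*$,

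$$L\to L_*=\begin{cases}\pi\sqrt{|\gamma|},&\gamma\le0,\\[2pt]4\sqrt\gamma\,\operatorname{arsinh}\big((1-\gamma)^{-1/2}\big),&0<\gamma<1.\end{cases}$$

Every period larger than $L_*$ is therefore attained. The second expression increases with γ and is less than $0.97$ at $\gamma=0.07$. So $L_*<1$ for $-\pi^{-2}<\gamma\le0.07$, and the period $L=1$ is attained. ∎

## References

1. L. Brandolese, *Local-in-space criteria for blowup in shallow water and dispersive rod equations*, Comm. Math. Phys. 330 (2014); arXiv:1210.7782.
2. L. Brandolese, M. F. Cortez, *On permanent and breaking waves in hyperelastic rods and rings*, J. Funct. Anal. 266 (2014); arXiv:1311.5170.
3. L. Brandolese, M. F. Cortez, *Blowup issues for a class of nonlinear dispersive wave equations*, J. Differential Equations 256 (2014); arXiv:1403.1798.
4. J. Chen, S. Yang, Z. Yin, *Wave breaking for the nonlocal Whitham-type equations*, arXiv:2610.27832.
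5. G. M. Coclite, H. Holden, K. H. Karlsen, *Global weak solutions to a generalized hyperelastic-rod wave equation*, SIAM J. Math. Anal. 37 (2005).
6. A. Constantin, J. Escher, *Global existence and blow-up for a shallow water equation*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998).
7. A. Constantin, J. Escher, *Well-posedness, global existence, and blowup phenomena for a periodic quasi-linear hyperbolic equation*, Comm. Pure Appl. Math. 51 (1998).
8. A. Constantin, J. Escher, *On the blow-up rate and the blow-up set of breaking waves for a shallow water equation*, Math. Z. 233 (2000).
9. A. Constantin, W. A. Strauss, *Stability of a class of solitary waves in compressible elastic rods*, Phys. Lett. A 270 (2000).
10. H.-H. Dai, *Model equations for nonlinear dispersive waves in a compressible Mooney–Rivlin rod*, Acta Mech. 127 (1998).
11. H.-H. Dai, Y. Huo, *Solitary shock waves and other travelling waves in a general compressible hyperelastic rod*, Proc. R. Soc. Lond. A 456 (2000).
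12. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
13. F. Golse, B. Perthame, *Optimal regularizing effect for scalar conservation laws*, Rev. Mat. Iberoam. 29 (2013).
14. J. Lenells, *Traveling waves in compressible elastic rods*, Discrete Contin. Dyn. Syst. Ser. B 6 (2006).
15. Z. Luo, W. Ye, Z. Yin, *A complete characterization of wave breaking for the Camassa–Holm equation*, arXiv:2612.09972.
16. H. P. McKean, *Breakdown of the Camassa–Holm equation*, Comm. Pure Appl. Math. 57 (2004).
17. T. Tao, *Two remarks on the generalised Korteweg–de Vries equation*, Discrete Contin. Dyn. Syst. 18 (2007).
18. S. Yang, *Blow-up analysis for the generalized hyperelastic rod equation*, arXiv:2509.15960.
19. Y. Zhou, *Local well-posedness and blow-up criteria of solutions for a rod equation*, Math. Nachr. 278 (2005).
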